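\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\Bal}{\mathrm{Bal}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Count}{\mathrm{Count}}

\begin{document}

\title{Pushdown Timed Automata:\\
a Binary Reachability Characterization of Linear Size\\
and its Optimal Quantifier Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Dang proved that the binary reachability of a pushdown timed automaton (PTA)
has a decidable characterization. The published characterizations have at
least exponential size, even when there is no stack. We give one of linear
size. For a PTA written with $n$ bits, reachability between states, clock
values and stack symbol counts is defined by a formula of length $O(n)$ in the
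additive theory of reals and integers, computable in polynomial time. Two such
formulas describe the full relation, stack words included. We also determine
the cost of limiting quantifier alternation: with $a\le n$ quantifier blocks,
the optimal length is $a\cdot2^{\Theta(n/a)}$. The lower bound is unconditional
and holds with three clocks. For timed automata, in contrast, two blocks
already give polynomial length. Polynomial length is also achieved for the
timed-stack automata of Clemente and Lasota, whose published bound is doubly
exponential.
\end{abstract}

\section{Introduction}

The region technique of Alur and Dill \cite{AD94} decides which states of a
timed automaton are reachable. It does not tell how the clock values at the end
of a run depend on those at the beginning. That information is contained in the
\emph{binary reachability}, the set of pairs of configurations joined by a run.
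Comon and Jurski \cite{CJ99} showed that this set is definable in the additive
theory of reals and integers. Dang \cite{D03} treated \emph{pushdown timed
automata} (PTAs), which have a stack as well as dense clocks. His main theorem
describes their binary reachability by linear conditions on the fractional
parts of the clocks, together with pushdown automata with reversal-bounded
counters for the integral parts and the stack words. It follows that linear
safety properties over clock values and stack symbol counts are decidable.

Later work has asked how large such a description must be. For timed automata,
Quaas, Shirmohammadi and Worrell \cite{QSW17} and Fr\"anzle et al.\
\cite{FQSW20} construct existential formulas of exponential length. Clemente
and Lasota \cite{CL21} allow clocks on the stack. Their existential formulas
have doubly exponential length in general, and exponential length for a
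subclass that contains PTAs. Polynomial length is known for timed automata with
one clock \cite{CHT19}. Is there a polynomial description for any number of
clocks, and in the presence of a stack?

Two obvious approaches fail. One could try to shorten the existential formulas.
As observed in \cite{CL21}, computing them in polynomial time would give
$\mathrm{NP}=\mathrm{PSPACE}$. One could instead use quantifier alternation to
square the one-step relation repeatedly. This covers only runs of bounded
length, and it offers no place to keep the stack.

We show that the answer is nevertheless positive, and we determine the optimal
length. For a PTA of size $n$ the results are as follows.
\begin{itemize}
\item Reachability between states, clock values and stack symbol counts is
defined by a formula of length $O(n)$. The full relation is accepted by a
finite automaton with accumulators that is specified by two formulas of length
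$O(n)$. With only $a\le n$ quantifier blocks, the length is at most
$a\cdot2^{O(n/a)}$ (Theorem~\ref{main}).
\item Length $a\cdot2^{\Omega(n/a)}$ is necessary (Theorem~\ref{lower}). Hence
linear length is optimal, and polynomial length is attainable exactly when
$\Omega(n/\log n)$ blocks are allowed.
\item Without a stack, either of the prefixes $\exists^*\forall^*$ and
$\forall^*\exists^*$ gives polynomial length (Theorem~\ref{ta}).
\item With a timed stack, polynomial length is still attainable
(Theorem~\ref{timedstack}).
\end{itemize}
The short formulas are not existential, and we claim no faster algorithm for
quantifier-free safety properties. They do settle the complexity of arbitrary
first-order properties (Theorem~\ref{verif}).

The idea is to guess only the part of the relation that is needed. The set
defined by a large existential formula with $d$ free variables is a union of
simple pieces, each with $O(d)$ generators. In our setting the generators are
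doubly exponential, but they can be checked in exponential time. A short
formula can multiply by numbers of this magnitude. It can therefore guess a
piece, carry out the check arithmetically, and test membership in the piece.
The lower bound comes from slopes. A PTA can make one clock a doubly
exponential multiple of another, while each quantifier block can increase the
slopes available to a formula only by a limited amount.

Several ingredients are borrowed. Short formulas for bounded multiplication go
back to Fischer and Rabin \cite{FR74}. Coding a computation by residues within
two quantifier blocks follows Gr\"adel \cite{G89} and Haase \cite{H14}.
Coefficient growth under bounded alternation was studied by Reddy and Loveland
\cite{RL78}, and our projection lemma is a variant of an argument of Haase et
al.\ \cite{HKMMZ24}. The passage from a PTA to an exponentially large
existential formula combines ideas of \cite{D03,CL21,FQSW20}. We include it
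because we need an exponent linear in $n$, and a form that retains the stack
words.

Section~\ref{prel} fixes the logic. Section~\ref{compress} compresses
existential formulas, and Section~\ref{slopes} bounds the slopes that a formula
can define. Section~\ref{pta} introduces PTAs, and Section~\ref{order}
translates them into machines that only compare fractional parts.
Section~\ref{results} contains the main theorems. Section~\ref{concl} treats
timed stacks and lists what remains open.

\section{Preliminaries}\label{prel}

We write $\N=\{0,1,\dots\}$, and $\lfloor t\rfloor$ and $\{t\}$ for the
integral and fractional parts of a real $t$. Logarithms are to base 2.

A \emph{term} is built with $+$ and $-$ from variables, integers and integer
multiples of variables. A \emph{formula} is built from atoms $t<t'$, $t=t'$ and
$t\in\Z$ with $\neg,\land,\lor,\exists,\forall$. Implication is an
abbreviation, and variables range over $\R$. The \emph{length} of a formula is
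its number of symbols, with integers and variable indices written in binary.
Names of bound variables may be reused.

A formula \emph{has at most $a$ blocks} if renaming bound variables and moving
quantifiers to the front can produce a prefix consisting of at most $a$ groups
of like quantifiers. It is \emph{existential} (\emph{universal}) if the prefix
contains only $\exists$ (only $\forall$). If negations are pushed to the atoms
and every branch of the syntax tree then meets at most $a$ groups of like
quantifiers, the formula has at most $a+1$ blocks.

We use three known facts.

\begin{lemma}[\cite{VSS05}]\label{parikh}
From a context-free grammar one can compute in polynomial time an existential
formula defining the set of letter-count vectors of the words it generates.
\end{lemma}

\begin{lemma}[\cite{ES06}]\label{cone}
If $y$ is a linear combination with coefficients in $\N$ of vectors in
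$\{0,\dots,W\}^d$, where $W\ge1$, then it is such a combination of at most
$2d\log(4dW)$ of them.
\end{lemma}

Let $[N]$ be the structure on $\{0,\dots,N\}$ with the graphs of addition and
multiplication as ternary relations.

\begin{lemma}\label{arith}
Let $V$ be a Turing machine that reads a tuple $x$ of natural numbers in
binary. There are a first-order sentence scheme $\delta(x)$ over these two
relations and a constant $c$ such that:

(1) for every $N$, if $[N]\models\delta(x)$, then $V$ accepts $x$;

(2) if $V$ accepts $x$ within $T\ge2$ steps, $x$ has at most $T$ bits, and
$N\ge2^{T^c}$, then $[N]\models\delta(x)$.
\end{lemma}
This is the standard arithmetization of computations by one fixed bounded
formula; see \cite[Chapter V]{HP93}. G\"odel's $\beta$-function codes the table
of a computation by numbers with $T^{O(1)}$ bits. Checking such a code involves
only numbers bounded by a fixed polynomial in the code and $x$. The formula
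$\delta$ says that a code exists, that this polynomial bound lies in the
structure, and that the check succeeds.

\section{Compressing Existential Formulas}\label{compress}

\subsection{Pieces}

Let $\varphi(x_1,\dots,x_d)$ be an existential formula of length at most $L$,
where $1\le d\le L$. Put it in prenex form and choose truth values for the
atoms that make the quantifier-free part true. For each false equation, choose
which side is larger. Replace $t\in\Z$ by $t=u$, and its negation by $u<t<u+1$,
where $u$ is a new integer variable. Finally, write each variable as a
difference of two nonnegative ones and add slack variables. The result is a
\emph{system}
\[
z\in\R^D,\quad z\ge0,\quad Az=\beta,\quad z_i\in\Z\ (i\in I),\quad
z_j>0\ (j\in J),
\]
together with an integer matrix $\pi$ such that $x=\pi z$. Here $D=O(L)$, and
$A,\beta,\pi$ have integer entries with $O(L)$ bits. A system is determined by
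$O(L)$ choices and can be computed from them in polynomial time. The set
defined by $\varphi$ consists of the vectors $\pi z$, where $z$ solves one of
its systems.

A \emph{certificate} for $\varphi$ is a system together with rational vectors
$g_0,\dots,g_{d+1}$ and vectors $p_1,\dots,p_d\in\N^D$ such that
\begin{itemize}
\item $g_0$ is a solution of the system;
\item each $g_j$ is nonnegative, satisfies $Ag_j=\beta$, and agrees with $g_0$
on $I$;
\item each $p_j$ satisfies $Ap_j=0$.
\end{itemize}
These conditions can be checked in polynomial time. The \emph{piece} of the
certificate is the set of vectors
\begin{equation}\label{piece}
\sum_{j=0}^{d+1}\mu_j\,\pi g_j+\sum_{j=1}^{d}\lambda_j\,\pi p_j
\quad\text{with}\quad
\mu_0>0,\ \ \mu_j\ge0,\ \ \sum_j\mu_j=1,\ \ \lambda_j\in\N .
\end{equation}
Notice that the number of generators depends on $d$ and not on $L$.

\begin{lemma}\label{pieces}
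Every piece is contained in the set defined by $\varphi$. Every point of that
set lies in the piece of a certificate with $L^{O(1)}$ bits.
\end{lemma}
\begin{proof}
The first statement holds because $\sum\mu_jg_j+\sum\lambda_jp_j$ solves the
system.

For the second, call a rational object \emph{small} if it has $L^{O(1)}$ bits.
Let $z$ solve a system, and let $P=\{z'\ge0:Az'=\beta\}$. By the decomposition
theorem for polyhedra and Carath\'eodory's theorem
\cite[Chapters 7, 8 and 10]{S86}, we have
$z=\bar z+\sum_{l=1}^{D}\rho_lr_l$. Here $\bar z$ is a convex combination of
vertices of $P$, which are small, the vectors $r_l\in\N^D$ are small,
$Ar_l=0$, and $\rho_l\ge0$. Put $n_l=\max(\lceil\rho_l\rceil-1,0)$ and
$z^0=z-\sum n_lr_l$. If $\rho_l>0$, then $0<\rho_l-n_l\le1$. So $z^0$ has the
same support as $z$, solves the system, and is bounded by a small integer.

By Cramer's rule there is a small positive integer $\Delta$ such that any $d+1$
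of the vectors $\pi r_l$ satisfy a nontrivial integer dependency with
coefficients in $[-\Delta,\Delta]$. Suppose that $d+1$ of the $n_l$ are at
least $\Delta$. Take a dependency for these indices that has a positive
coefficient. Subtract it from the $n_l$ repeatedly, until one of the $d+1$
numbers drops below $\Delta$. All $n_l$ stay nonnegative, and
$\sum n_l\pi r_l$ is unchanged. Repeating this leaves at most $d$ indices with
$n_l\ge\Delta$. Take their vectors $r_l$ as $p_1,\dots,p_d$, padding with zero
vectors. Add the remaining terms $n_lr_l$ to $z^0$. This gives a solution
$z^1$, bounded by a small integer $U$, with
$\pi z=\pi z^1+\sum\lambda_j\pi p_j$ and $\lambda_j\in\N$.

The points of $P$ that are bounded by $U$ and agree with $z^1$ on $I$ form a
polytope with small vertices. Write $z^1$ as a convex combination, with
positive coefficients, of at most $D+1$ of these vertices $e_l$. Their average
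$g_0$ is small and has the same support as $z^1$, so it solves the system. For
a sufficiently small real $\mu_0>0$ we have $z^1=\mu_0g_0+(1-\mu_0)z^2$, with
$z^2$ in the convex hull of the $e_l$. By Carath\'eodory's theorem in $\R^d$,
the point $\pi z^2$ is a convex combination of the images of at most $d+1$ of
the $e_l$. Take these as $g_1,\dots,g_{d+1}$, with repetitions if necessary.
\qed
\end{proof}

\subsection{Multiplication by Large Numbers}

The following is the construction of \cite{FR74} with an adjustable branching
factor $B$. It is important that $y$ is an arbitrary real.

\begin{lemma}\label{mul}
For $B\ge2$ and $\ell\ge1$ there is a formula $\Mul_\ell(u,x,y,z)$, of length
$O(\ell B\log B)$ and with at most $2\ell$ blocks, that holds iff
\[
u=2^{B^\ell},\qquad x\in\{0,\dots,u\},\qquad z=xy .
\]
\end{lemma}
\begin{proof}
Let $\Mul_0$ be
\[
u=2\land\big((x=0\land z=0)\lor(x=1\land z=y)\lor(x=2\land z=y+y)\big).
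\]
The formula $\Mul_{i+1}$ existentially quantifies $\nu$, $y'$, the variables
$u_j,x_j,z_j$ for $0\le j\le B$, and $e_j,g_j$ for $1\le j\le B$. It asserts
\[
y'=y,\quad u_0=1,\quad x_0=z_0=0,\quad u_B=u,\quad x_B=x,\quad z_B=z,\quad
x\le u,
\]
and that $\Mul_i$ holds, for $1\le j\le B$, of the four tuples
\[
\begin{array}{ll}
(\nu,\nu,u_{j-1},u_j),&(\nu,e_j,y',g_j),\\
(\nu,\nu,x_{j-1},x_j-e_j),\qquad&(\nu,\nu,z_{j-1},z_j-g_j).
\end{array}
\]
By induction these conditions say that $\nu=2^{B^i}$, $e_j\in\{0,\dots,\nu\}$,
$u_j=\nu^j$, $x_j=\nu x_{j-1}+e_j$ and $z_j=\nu z_{j-1}+e_jy$. Hence $u=\nu^B$,
$x\in\N$ and $z=xy$. Conversely, every $x\in\{0,\dots,\nu^B\}$ can be written
with $B$ such digits $e_j$.

We express the $4B$ conditions with a single copy of $\Mul_i$:
\[
\forall u,x,y,z\,\big((u,x,y,z)\text{ is one of the $4B$ tuples}\to
\Mul_i(u,x,y,z)\big).
\]
The tuples do not mention $u,x,y,z$, so every level can use the same variable
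names. A level adds $O(B\log B)$ symbols and two blocks.
\qed
\end{proof}

\subsection{The Compression}

\begin{lemma}\label{compression}
For every algorithm $F$ there is a constant $c$ with the following property.
Suppose that on a bit string $e$ the algorithm outputs, within $2^m$ steps, an
existential formula $\varphi$ with free variables $x_1,\dots,x_d$, where
$d\ge1$ and $|e|+d\log(d+1)\le m$. Then for $1\le a\le m$ there is a formula
equivalent to $\varphi$ with at most $a$ blocks and length at most
$a\cdot2^{cm/a}$. It can be computed from $e,d,m,a$ in time polynomial in this
bound.
\end{lemma}
\begin{proof}
Put $r=3d+2$. To a certificate associate the $d\times r$ integer matrix
\[
G=q\cdot(\pi g_0,\dots,\pi g_{d+1},\pi p_1,\dots,\pi p_d,-\mathrm{Id}),
\]
where $q$ is the least common denominator of the entries. Then $x$ is the
vector in (\ref{piece}) iff $G\xi=0$ for $\xi=(\mu,\lambda,x)$.

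Let $V$ be the following fixed machine. On input $(e,p,i,j,h^+,h^-)$, with $e$
coded as a number, it runs $F$ on $e$. It accepts iff $p$ codes a certificate
for the resulting formula and $G_{ij}=h^+-h^-$. For the certificates supplied
by Lemma~\ref{pieces}, and $h^+,h^-$ the positive and negative parts of
$G_{ij}$, the input length and the running time are $2^{O(m)}$. Let $\delta$ be
given by Lemma~\ref{arith}. There is then a constant $c_1\ge1$ such that
$\delta$ holds of all these inputs in $[N]$ whenever $\log N\ge2^{c_1m}$.

Given $\ell\ge1$, put $B=2^{\lceil c_1m/\ell\rceil}$ and $N=2^{B^\ell}$. The
formula $\Mul_\ell$ defines the domain and the multiplication of $[N]$.
Relativize $\delta$ to this structure and insert $e$ as a numeral. This gives a
formula $\mathrm{Ent}(p,i,j,h^+,h^-)$ containing a constant number of copies of
$\Mul_\ell$. Let $\mathrm{Term}(p,i,j,y,z)$ be
\[
\begin{array}{l}
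\exists u,h^+,h^-,z^+,z^-\,\big(\mathrm{Ent}(p,i,j,h^+,h^-)\land z=z^+-z^-\\
\qquad\qquad\qquad\qquad{}\land\Mul_\ell(u,h^+,y,z^+)\land
\Mul_\ell(u,h^-,y,z^-)\big).
\end{array}
\]
If this holds, then $p$ codes a certificate and $z=G_{ij}y$. The converse is
true for the certificates of Lemma~\ref{pieces}.

The formula $\Phi(x_1,\dots,x_d)$ existentially quantifies $p$, $\mu$ and
$\lambda$. It imposes the side conditions of (\ref{piece}) and, with
$\xi=(\mu,\lambda,x)$, asserts
\[
\begin{array}{l}
\forall i\,\Big(i\in\Z\land1\le i\le d\ \to\ \exists z_0,\dots,z_r\,
\Big[z_0=z_r=0\ \land{}\\[2pt]
\quad\displaystyle\forall j,y,z\,\Big(\bigvee_{l=1}^{r}
(j=l\land y=\xi_l\land z=z_l-z_{l-1})\to\mathrm{Term}(p,i,j,y,z)\Big)\Big]\Big).
\end{array}
\]
The $z_l$ are the partial sums of row $i$ of $G\xi$. So $\Phi$ implies that $x$
lies in some piece, and $\Phi$ holds whenever $x$ lies in the piece of one of
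the certificates of Lemma~\ref{pieces}. By that lemma, $\Phi$ is equivalent to
$\varphi$.

The length of $\Phi$ is $O(m+\ell B\log B)$. No copy of $\Mul_\ell$ is nested
in another, so $\Phi$ has at most $2\ell+a_0$ blocks for a constant $a_0$. If
$a\ge2a_0+4$, take $\ell=\lfloor(a-a_0)/2\rfloor\ge a/4$. Then $B=2^{O(m/a)}$,
and since $m\le a\cdot2^{m/a}$ the length is at most $a\cdot2^{O(m/a)}$.
Writing down $\Phi$ does not require running $F$. If $a<2a_0+4$, output
$\varphi$ itself, whose length is at most $2^m=2^{O(m/a)}$.
\qed
\end{proof}

\section{Quantifier Blocks and Slopes}\label{slopes}

Let $H\ge1$. Call a subset of $\Z^d$ \emph{$H$-simple} if it is a finite
Boolean combination of cosets of lattices $Q\Z^d$ and of half-spaces
$\alpha\cdot x\ge\beta$, where $\alpha\in\Z^d$ has entries in $[-H,H]$. The
integers $Q\ge1$ and $\beta$ are unrestricted, as is the size of the
combination.

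\begin{lemma}\label{projection}
The projection to $\Z^d$ of an $H$-simple subset of $\Z^{d+b}$ is
$((b+1)H)^{b+1}$-simple.
\end{lemma}
\begin{proof}
Projection commutes with unions. It thus suffices to treat a set given by
\[
(x,y)\equiv(x^0,y^0)\pmod Q,\qquad Ax+By\ge\beta,
\]
where $A$ and $B$ have entries in $[-H,H]$. Splitting according to the signs of
the entries of $y$, we may assume that $B$ has rank $b$. For each set of rows
of $B$ of rank less than $b$, fix a nonzero $\eta\in Q\Z^b$ orthogonal to those
rows. Then $B\eta\ne0$, and we choose the sign of $\eta$ so that $B\eta$ has a
negative entry. Let the integer $\Delta$ bound the absolute values of the
entries of all these vectors $B\eta$.

Fix $x$ in the projection. For a solution $y$, call row $i$ \emph{tight} if
$(Ax+By-\beta)_i<\Delta$. Choose $y$ so that the tight rows of $B$ have maximal
rank. Suppose this rank is less than $b$. Add the corresponding $\eta$ to $y$
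repeatedly, until a new row becomes tight. This happens eventually, because
$B\eta$ has a negative entry. Each step yields a solution, because the tight
rows keep their values and the others have slack at least $\Delta$. The new
tight row is not orthogonal to $\eta$, so the rank has increased, a
contradiction.

Hence there are a set $I$ of $b$ rows with $B_I$ invertible, and a vector
$\sigma\in\{0,\dots,\Delta-1\}^b$, such that
$y=B_I^{-1}(\beta_I+\sigma-A_Ix)$ is a solution. The projection is the union,
over the finitely many pairs $(I,\sigma)$, of the sets of $x$ for which this
$y$ is a solution. Integrality of $y$ and the congruences are periodic
conditions on $x$. Substitute $y$ into an inequality and multiply by
$|\det B_I|$. Up to sign, each coefficient of $x$ is then the determinant of a
$(b+1)\times(b+1)$ matrix with entries from $A$ and $B$. Its absolute value is
at most $(b+1)!\,H^{b+1}$.
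\qed
\end{proof}

\begin{lemma}\label{slope}
Let $\varphi$ have length $L$ and at most $a\ge1$ blocks. Suppose that, after
all but two of its free variables are fixed to integers, it defines
$\{(h,Ch):h\in\N\}$ for an integer $C\ge2$. Then $\log C\le(1+L/a)^{3a}$.
\end{lemma}
\begin{proof}
We separate integral and fractional parts, as in \cite{D03,BFL08}. Call a
subset of $\R^d$ $H$-simple if it is a finite union of sets $Y+Z$, where
$Y\subseteq\Z^d$ is $H$-simple and $Z\subseteq[0,1)^d$ is arbitrary. Refining
the sets $Z$ to a partition of the cube shows that this class is closed under
Boolean operations. A projection of $Y+Z$ is the sum of the projections of $Y$
and $Z$, so Lemma~\ref{projection} applies to these sets too.

The atoms of $\varphi$ have coefficients of absolute value at most $2^L$. The
truth of $t\in\Z$ depends only on fractional parts. An inequality
$\alpha\cdot x+\beta>0$ is equivalent to
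$\alpha\cdot\lfloor x\rfloor+\beta+\lceil\alpha\cdot\{x\}\rceil>0$, whose last
summand takes finitely many values. So the atoms define $2^L$-simple sets.

Let the blocks of a prenex form have $b_1,\dots,b_a\ge0$ variables, so that
$\sum b_i\le L$. Eliminating a block of $b$ variables changes $\log H\ge1$ to
$(b+1)(\log(b+1)+\log H)\le(b+1)^2\log H$. Therefore $\varphi$ defines an
$H$-simple set with
\[
\log H\le L\prod_i(b_i+1)^2\le(1+L/a)^{3a}.
\]
The last step uses the inequality of arithmetic and geometric means, and
$L\le(1+L/a)^a$.

Fixing variables to integers and restricting to integer points preserve
$H$-simplicity. So $\{(h,Ch):h\in\N\}$ is an $H$-simple subset of $\Z^2$. Let
$Q$ be a common period of the cosets in its description. If $H<C$, then no
nonzero normal vector $\alpha$ is orthogonal to $(1,C)$. For large $h$ the
points $(h,Ch)$ and $(h,Ch+Q)$ then lie in the same half-spaces and the same
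cosets, although only the first belongs to the set. Hence $H\ge C$.
\qed
\end{proof}

\section{Pushdown Timed Automata}\label{pta}

A \emph{clock constraint} over $x_1,\dots,x_k$ is a Boolean combination of
comparisons of $x_i$, or of $x_i-x_j$, with integers. A PTA $\A$ has finitely
many states, clocks $x_1,\dots,x_k$, a stack alphabet $\Gamma$, a clock
constraint $Inv(s)$ for each state $s$, and finitely many edges
$(s,\chi,r,b,\gamma,s')$. Here $\chi$ is a clock constraint, $r$ is a set of
clocks, $b\in\Gamma\cup\{\varepsilon\}$ and $\gamma\in\Gamma^*$. This is the
model of \cite{D03}, except that we permit parallel edges and edges that do not
read the stack. A \emph{timed automaton} is a PTA with $\Gamma=\emptyset$.

A \emph{configuration} is a triple $(s,v,w)$ with $v\in\R_{\ge0}^k$ and
$w\in\Gamma^*$. The top of the stack is on the left. There are two kinds of
transitions.
\begin{itemize}
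\item A \emph{delay} adds some $t>0$ to all clocks, provided $Inv(s)$ holds
throughout, endpoints included.
\item An edge $(s,\chi,r,b,\gamma,s')$ leads from $(s,v,bw)$ to
$(s',v',\gamma w)$, where $v'$ is $v$ with the clocks in $r$ set to 0. It
requires that $v$ satisfy $Inv(s)\land\chi$ and that $v'$ satisfy $Inv(s')$.
\end{itemize}
The \emph{binary reachability} $\to^*_\A$ is the reflexive and transitive
closure of these transitions. Let $\#w\in\N^\Gamma$ count the symbols of $w$,
and code states by integers. The \emph{counting reachability} is
\[
\Count_\A=\{(s,v,\#w,s',v',\#w'):(s,v,w)\to^*_\A(s',v',w')\}.
\]
It contains all the information used by the mixed linear properties of
\cite{D03}.

The \emph{size} $n$ of $\A$ is the number of bits in a description that lists
its states, clocks, stack symbols, invariants and edges, with constants in
binary. Let $M_i$ be the largest absolute value of a constant in a comparison
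that mentions $x_i$, or 0 if there is none. Then $k\log(k+1)$,
$|\Gamma|\log(|\Gamma|+1)$ and $\sum_i\log(M_i+2)$ are all $O(n)$.

To describe the stack words themselves we use a Parikh automaton \cite{KR03}
presented by formulas. Code by integers two letters $b^-$ and $b^+$ for each
$b\in\Gamma$. A \emph{scanner} is a pair of formulas
\[
\theta(\rho,c,\rho',y)\qquad\text{and}\qquad\psi(s,v,s',v',\rho,\rho',y),
\]
which hold only when $y\in\N^{k+1}$ and $\rho,\rho'$ belong to some finite set
of integers. It \emph{accepts} $((s,v,w),(s',v',w'))$ if one can write
\begin{equation}\label{words}
w=b_1\cdots b_i\,z,\qquad w'=d_j\cdots d_1\,z,\qquad
c_1\cdots c_h=b_1^-\cdots b_i^-d_1^+\cdots d_j^+,
\end{equation}
and find $\rho_0,\dots,\rho_h$ and $y_1,\dots,y_h$ such that
$\theta(\rho_{l-1},c_l,\rho_l,y_l)$ holds for $1\le l\le h$ and
$\psi(s,v,s',v',\rho_0,\rho_h,\sum_ly_l)$ holds.

Thus a scanner reads the popped and pushed symbols once, adds to $k+1$
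accumulators, and tests them at the end. After $\psi$ is split into conditions
on fractional and on integral parts, this is a special case of the format of
\cite{D03}. There, with one of the two words presented in reverse, a pushdown
stack would be needed only to compare the two copies of $z$.

\begin{example}\label{example}
We describe a PTA $\A_n$ of size $O(n)$ with clocks $x,y,z$ and trivial
invariants. Put $M=2^n$. When $x=0$, the clock $y$ holds a counter
$j\in\{0,\dots,M\}$, in the manner of \cite{HOW12}. Let $\epsilon=\pm1$ with
$0\le j+\epsilon\le M$. Consider an edge with guard $y=M$ that resets $y$,
followed by an edge with guard $x=M+\epsilon$ that resets $x$. This pair takes
exactly $M+\epsilon$ time units and changes the counter to $j+\epsilon$.

Using return addresses on the stack, $\A_n$ implements the procedure
\begin{quote}
$P$: if the counter is 0, return; otherwise decrement it, call $P$ twice,
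increment it, and return.
\end{quote}
All edges of $P$ outside the two-edge gadgets have $x=0$ in their guards. The
procedure restores the counter. Its duration with counter $j$ satisfies $D_0=0$
and $D_j=2D_{j-1}+2M$, so $D_M=2M(2^M-1)$.

There are two further states $s$ and $s'$. In $s$, under the guard $x=0$, the
automaton has two options. It may push a symbol $b$, call $P$ and come back to
$s$, or it may reset $y$ and move to $s'$. In $s'$ there is a loop with guard
$x=1$ that resets $x$ and pops $b$. Put $C=D_M+1\ge2^{2^n}$. Then
\[
(s,(0,M,0),\varepsilon)\to^*_{\A_n}(s',(0,y,z),\varepsilon)
\quad\text{iff}\quad y\in\N\text{ and }z=Cy .
\]
Indeed, $h$ calls take $hD_M$ time units, and emptying the stack takes $h$
more.
\qed
\end{example}

\section{The Order Machine of a Pushdown Timed Automaton}\label{order}

The \emph{order type} $\tp(f)$ of a tuple $f\in[0,1)^j$ records all comparisons
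among its entries and 0. There are at most $(j+1)^j$ order types. Two tuples
have the same order type iff an increasing bijection of $[0,1)$ maps one to the
other. Order types play the role of the patterns of \cite{D03}.

An \emph{order machine} has finitely many control states, $\kappa$ registers
holding a tuple $f\in[0,1)^\kappa$, and a stack. Each move specifies a source
and a target control state and is of one of three kinds.
\begin{itemize}
\item An \emph{internal move} specifies an order type $\tau$ and an output
vector with entries in $\{0,1\}$. It replaces $f$ by any $f'$ with
$\tp(f,f')=\tau$.
\item A \emph{push} specifies a symbol $b$ and pushes the frame $(b,f)$.
\item A \emph{pop} specifies $b$ and $\tau$. It removes a top frame $(b,g)$,
provided $\tp(g,f)=\tau$.
\end{itemize}
Pushes and pops do not change the registers. The output of a run is the sum of
the outputs of its moves. A run is \emph{balanced} if it starts and ends with
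the empty stack. We write $\Bal(q,f,q',f',y)$ if a balanced run with output $y$
leads from $(q,f)$ to $(q',f')$. Increasing bijections of $[0,1)$ map runs to
runs.

\begin{lemma}\label{balanced}
An existential formula for $\Bal$ can be computed in time polynomial in the
size of the machine and in $2^{\kappa\log(\kappa+1)}$.
\end{lemma}
\begin{proof}
As in \cite{CL21}, we build a grammar. Its nonterminals are $[q,\tau,q']$,
where $\tau$ is an order type of $2\kappa$-tuples. The rules are as follows.
\begin{itemize}
\item $[q,\tau,q]\to\varepsilon$, if $\tau$ says that the two halves are equal.
\item $[q,\tau,q']\to\omega$, if there is an internal move from $q$ to $q'$
with type $\tau$ and the word $\omega$ lists the nonzero coordinates of its
output.
\item $[q,\tau,q'']\to[q,\tau_1,q'][q',\tau_2,q'']$, if some triple
$(f,f',f'')$ has $\tp(f,f')=\tau_1$, $\tp(f',f'')=\tau_2$ and
$\tp(f,f'')=\tau$.
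\item $[p,\tau,p']\to[q,\tau,q']$, if there is a push of some $b$ from $p$ to
$q$, and a pop of $b$ with type $\tau$ from $q'$ to $p'$.
\end{itemize}
We claim that $\Bal(q,f,q',f',y)$ holds iff $[q,\tp(f,f'),q']$ derives a word
with letter counts $y$. A run gives a derivation, by induction on its length.
The converse is by induction on the derivation, for all register values at
once. Only the third rule needs an argument. Given a pair of type $\tau$, take
an increasing bijection that maps the outer pair of the witnessing triple onto
it. The image of the middle tuple is the required intermediate register
content.

Now apply Lemma~\ref{parikh} and take the disjunction over all nonterminals.
\qed
\end{proof}

Fix a PTA $\A$ of size $n$. We describe its clocks by \emph{timestamps}
$t=(t_0,\dots,t_k)$, where $t_0$ is the current time and $t_i=t_0-v_i$. A delay
increases $t_0$, and a reset of $x_i$ sets $t_i$ to $t_0$. Write
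$u=\lfloor t\rfloor$ and $f=\{t\}$. The \emph{summary} $\sigma(u)$ consists of
\begin{itemize}
\item the number $\min(u_0-u_i,M_i+1)$, for each $i\ge1$;
\item the sign of $u_j-u_i-c$, for each comparison of some $x_i-x_j$ with a
constant $c$ in $\A$.
\end{itemize}
There are $2^{O(n)}$ summaries. The sign of $t_j-t_i-c$ is that of $u_j-u_i-c$
if the latter is nonzero, and that of $f_j-f_i$ otherwise. Hence $\sigma(u)$
and $\tp(f)$ determine the truth of all constraints of $\A$. The summary after
incrementing $u_0$ is determined by the old summary. So is the summary after a
reset: if exactly one of $x_i,x_j$ is reset, the new sign is read off from the
truncated value for the other clock.

Call a delay from $t_0$ to $t_0'$ \emph{elementary} if the open interval
$(t_0,t_0')$ contains no integer and no number congruent modulo 1 to one of
$t_1,\dots,t_k$. Every delay splits into finitely many elementary ones. These
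are of two kinds. In the first, $u$ is unchanged, $f_0'>f_0$, and no $f_i$ lies
strictly between $f_0$ and $f_0'$. In the second, called a \emph{tick}, $u_0$
is incremented, $f_0'=0$, and no $f_i$ exceeds $f_0$. All interior points of an
elementary delay have integral parts $u$ and a common order type, which is
determined by $\tp(f)$. So $\sigma(u)$ and $\tp(f,f')$ determine whether an
invariant holds throughout.

The order machine $\M$ of $\A$ keeps $f$ in its registers. Its main control
states are triples $(s,\sigma,P)$. Following \cite{FQSW20}, the set
$P\subseteq\{1,\dots,k\}$ predicts which clocks will still be reset.
\begin{itemize}
\item An elementary delay that respects $Inv(s)$ is an internal move that
updates $\sigma$. A tick outputs the characteristic vector of $P\cup\{0\}$. All
other moves output 0.
\item An edge $(s,\chi,r,b,\gamma,s')$ requires $r\subseteq P$. Passing through
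auxiliary states, $\M$ pops $b$ (unless $b=\varepsilon$), accepting every order
type, and pushes the symbols of $\gamma$. An internal move then checks the
constraints, sets $f_i$ to $f_0$ for $i\in r$, updates $\sigma$, and removes an
arbitrary subset of $r$ from $P$.
\end{itemize}
The register copies in the frames play no role here, and we omit them. The
machine can be computed in time $2^{O(n)}$.

For valuations $v,v'$ and a duration $T\ge0$, let $u,f$ and $u',f'$ be the
integral and fractional parts of
\[
t=(0,-v_1,\dots,-v_k)\quad\text{and}\quad t'=(T,T-v_1',\dots,T-v_k').
\]

\begin{lemma}\label{simulation}
We have $(s,v,w)\to^*_\A(s',v',w')$ iff there are $T$, $P$ and $y$ such that
$\M$ has a run with output $y$ from $((s,\sigma(u),P),f,w)$ to
$((s',\sigma(u'),\emptyset),f',w')$ and
\begin{equation}\label{integral}
u_i'=y_i\ \text{ for }i\in P\cup\{0\},\qquad u_i'=u_i\ \text{ otherwise.}
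\end{equation}
\end{lemma}
\begin{proof}
Given a run of $\A$, split its delays into elementary ones. Let $P$ be the set
of clocks that it resets, and remove each clock from $P$ at its last reset.
This gives a run of $\M$.

Given a run of $\M$, start from $u$ and apply its ticks and resets to the
integral parts. By induction the control always holds the summary of these
integral parts. Together with the register contents they form the timestamps of
a run of $\A$. Since the set $P$ ends empty, each of its clocks leaves it at
its last reset, and no other clock is reset.

In both directions, $y_0$ is the number of ticks, which is the integral part of
the final time. For $i\in P$, the entry $y_i$ is the number of ticks before the
last reset of $x_i$, which is the integral part of its final timestamp. So
(\ref{integral}) says that the final integral parts are $u'$.
\qed
\end{proof}

\begin{lemma}\label{existential}
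In time $2^{O(n)}$ one can compute an existential formula for $\Count_\A$, and
a scanner with existential formulas that accepts $\to^*_\A$.
\end{lemma}
\begin{proof}
Consider a run of $\M$ from stack $w$ to stack $w'$, and let $z$ be its lowest
stack. In the notation of (\ref{words}), the run consists of $h+1$ balanced
runs, performed above the current stack. They are separated by the pops of
$b_1,\dots,b_i$ and then the pushes of $d_1,\dots,d_j$. Conversely, every such
sequence is a run from $w$ to $w'$.

For $\Count_\A$, extend $\M$ to a machine $\M'$ that knows whether its stack is
empty. One bit, saved at each push, suffices for this. When its stack is empty,
$\M'$ may replace a pop or push of $b$ by an internal move that keeps the
registers and increments a new output coordinate $b^-$ or $b^+$. A second bit
forbids a minus letter after a plus letter. Apply Lemma~\ref{balanced} to
$\M'$, and call the new outputs $y^-,y^+\in\N^\Gamma$. Add the conditions of
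Lemma~\ref{simulation}, together with $\#w=y^-+\zeta$ and $\#w'=y^++\zeta$ for
some $\zeta\in\N^\Gamma$. Integral parts, fractional parts and summaries are
existentially definable, so the resulting formula is existential.

For the scanner, let $\rho$ code a pair $(q,\tau)$. Here $q$ is a control state
of $\M$, and $\tau$ is the joint order type of the initial and the current
register contents. The formula $\theta((q,\tau),c,(q',\tau'),y)$ says that
there are $g,g_1,g_2$ and $q''$ with
\[
\tp(g,g_1)=\tau,\qquad\tp(g,g_2)=\tau',\qquad\Bal(q,g_1,q'',g_2,y),
\]
such that $\M$ has the pop or push named by $c$ from $q''$ to $q'$. The formula
$\psi(s,v,s',v',\rho_0,\rho_h,y)$ says that $y\in\N^{k+1}$, that $v,v'\ge0$,
and that there are $T,P,q,f'',y'$ with
\[
\begin{array}{c}
\rho_0=((s,\sigma(u),P),\tp(f,f)),\qquad\rho_h=(q,\tp(f,f'')),\\[2pt]
\Bal(q,f'',(s',\sigma(u'),\emptyset),f',y'),
\end{array}
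\]
such that (\ref{integral}) holds for $y+y'$.

By the decomposition above, every reachable pair is accepted. Conversely, take
an accepted pair and work backwards from $f''$. The witnesses for the last use
of $\theta$ satisfy $\tp(g,g_2)=\tp(f,f'')$. An increasing bijection therefore
carries their balanced run to one that ends in $f''$. The new starting
registers have, jointly with $f$, the type recorded in $\rho_{h-1}$. Repeating
this $h$ times, we arrive at the type $\tp(f,f)$, which forces the first
register contents to be $f$. Lemma~\ref{simulation} now applies.
\qed
\end{proof}

\section{An Optimal Binary Reachability Characterization and Automatic
Verification}\label{results}

We can now prove the main theorem.

\begin{theorem}\label{main}
There is a constant $c$ such that the following holds for every PTA $\A$ of
size $n$ and every $1\le a\le n$. The relation $\to^*_\A$ is accepted by a
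scanner, and $\Count_\A$ is defined by a formula, where all three formulas have
at most $a$ blocks and length at most $a\cdot2^{cn/a}$. They can be computed in
time polynomial in this bound.

In particular, formulas of length $O(n)$ can be computed in polynomial time.
\end{theorem}
\begin{proof}
Each formula of Lemma~\ref{existential} is produced by a fixed algorithm from
the description of $\A$ in time $2^{O(n)}$. It has $d=O(1+k+|\Gamma|)$ free
variables, so $d\log(d+1)=O(n)$. Apply Lemma~\ref{compression} with $m$ a
constant multiple of $n$. For the last statement take $a=n$.
\qed
\end{proof}

The dependence on $a$ cannot be improved, apart from the constants.

\begin{theorem}\label{lower}
For every $n\ge1$ there is a PTA $\A_n$ with three clocks and size $O(n)$ such
that, for every $a\ge1$, every formula with at most $a$ blocks that defines
$\Count_{\A_n}$ has length at least
\[
a\,\big(2^{n/(3a)}-1\big).
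\]
This is at least $n/5$ for all $a$, and at least $\frac a5\,2^{n/(3a)}$ for
$a\le n$.
\end{theorem}
\begin{proof}
Take the automaton of Example~\ref{example}. Fix the states, the stack counts,
the initial clock values and the final value of $x$ as in that example. What
remains is the set $\{(h,Ch):h\in\N\}$, with $\log C\ge2^n$. For a defining
formula of length $L$, Lemma~\ref{slope} gives $2^n\le(1+L/a)^{3a}$, which is
the stated bound. The two estimates follow from $2^t-1\ge t\ln2$ and from
$1-2^{-1/3}>1/5$.
\qed
\end{proof}

The proof uses only runs between empty stacks. For those, a scanner accepts iff
$\exists\rho\,\psi(s,v,s',v',\rho,\rho,0)$ holds. So the bound applies to
scanners too, at the loss of one block and a constant factor. Together, the two
theorems show that polynomial length is attainable for all PTAs exactly when
$\Omega(n/\log n)$ blocks are allowed.

It is the stack that forces this much alternation.

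\begin{theorem}\label{ta}
For a timed automaton one can compute in polynomial time a formula with prefix
$\exists^*\forall^*$, and one with prefix $\forall^*\exists^*$, each defining
its binary reachability.
\end{theorem}
\begin{proof}
The machine $\M$ now has only internal moves. Form a graph on the pairs
$(q,\tau)$. It has an edge of weight $y$ from $(q,\tp(g,g_1))$ to
$(q',\tp(g,g_2))$ whenever a move with output $y$ leads from $(q,g_1)$ to
$(q',g_2)$. The graph has $W=2^{O(n)}$ vertices, and its edges can be
recognized in polynomial space. The backward argument of
Lemma~\ref{existential} shows that $(s,v)$ reaches $(s',v')$ iff, for some $T$
and $P$, there is a path from
\begin{equation}\label{ends}
\rho=((s,\sigma(u),P),\tp(f,f))\quad\text{to}\quad
\rho'=((s',\sigma(u'),\emptyset),\tp(f,f'))
\end{equation}
whose weight $y$ satisfies (\ref{integral}).

\emph{Generators.} Put $r=\lceil2(k+1)\log(4(k+1)W)\rceil$. Call
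$(\rho,\rho',p_0,\dots,p_r)$ a \emph{generator} if $p_0$ is the weight of a
path of length at most $W^2$ from $\rho$ to $\rho'$, and each other $p_j$ is
the weight of a possibly empty cycle of length at most $W$ through a vertex of
that path. The weights of paths from $\rho$ to $\rho'$ are exactly the vectors
\begin{equation}\label{weights}
y=p_0+\textstyle\sum_{j=1}^r\lambda_jp_j\qquad(\lambda_j\in\N)
\end{equation}
obtained from generators; compare \cite{KT10}. Such a vector is a weight,
because the cycles can be inserted into the path. Conversely, cut a given path
at the first visit to each vertex, and delete simple cycles inside the
resulting segments. This leaves a path of length at most $W^2$ that visits the
same vertices. Apply Lemma~\ref{cone} to the weights of the deleted cycles.

Generators have polynomially many bits. They can be recognized in polynomial
space, by guessing the path and the cycles step by step and applying Savitch's
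theorem. So a deterministic polynomial-space machine enumerates them. Its
halting computation passes through distinct configurations, which we code by
$\ell$-bit numbers, with $\ell\ge5$ polynomial in $n$. Some configurations
display a generator, and every generator is displayed.

Any polynomial-time predicate on numbers with polynomially many bits has an
existential definition of polynomial length: quantify over the bits and over
the gate values of a circuit. By complementation it also has a universal one.
The product of such a number with an arbitrary integer is existentially
definable by doubling and adding. Hence there is an existential formula
$\mathrm{In}(e,s,v,s',v')$ of polynomial length saying that the configuration
$e$ displays a generator for which (\ref{integral}), (\ref{ends}) and
(\ref{weights}) hold with some $T,P,y,\lambda$.

\emph{Coding the enumeration.} Put $D=2^{2\ell}$. By Chebyshev's estimates,
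$[D,2D)$ contains more than $D/(3\ln 2D)\ge2^\ell$ primes. Let
$Z=(Z_1,Z_2,Z_3,p^*)\in\N^4$. Call an integer $p\in[D,2D)$ a \emph{node} if it
divides $Z_1$. Its \emph{content} is $Z_2\bmod p$, and its \emph{predecessor}
is $Z_3\bmod p$. Let $\mathrm{Valid}(Z)$ say that $Z\in\N^4$ and that
\begin{itemize}
\item $p^*$ is a node whose content is a halting configuration;
\item for every node, either its content is the initial configuration, or its
predecessor is a node whose content leads in one step to its own content.
\end{itemize}
A predecessor is smaller than its node. So if $Z$ is valid, the content of
every node occurs in the computation. By determinism, the chain of predecessors
from $p^*$ contains the whole computation. A valid $Z$ exists. Assign
increasing primes from $[D,2D)$ to the successive configurations, let $Z_1$ be
their product, and choose $Z_2$ and $Z_3$ by the Chinese remainder theorem. No
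product of two or more of these primes lies in $[D,2D)$, so there are no other
nodes.

The remainder modulo a number in $[D,2D)$ is a function with an existential
definition of polynomial length. It can therefore be introduced universally, in
the premise of an implication. So $\mathrm{Valid}$ can be written as a
universal formula of polynomial length. Let $\mathrm{Hit}$ be the existential
formula saying that the content of some node satisfies $\mathrm{In}$. For every
valid $Z$, it expresses reachability. The required formulas are
$\exists Z\,(\mathrm{Hit}\land\mathrm{Valid})$ and
$\forall Z\,(\mathrm{Valid}\to\mathrm{Hit})$.
\qed
\end{proof}

Two blocks cannot be reduced to one in Theorem~\ref{ta} unless
$\mathrm{NP}=\mathrm{PSPACE}$. Reachability between two given configurations is
PSPACE-hard \cite{AD94}, while existential sentences are decided in NP and
universal ones in coNP \cite{BJW05}.

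We turn to verification. Dang \cite{D03} decides first-order sentences that use
the reachability predicate of a timed automaton. We obtain the exact complexity
of this problem, also in the presence of a stack.

\begin{theorem}\label{verif}
The truth of first-order sentences over the additive theory of reals and
integers, extended by predicates $\Count_\A$ for PTAs $\A$ given in the input,
is polynomial-time equivalent to Presburger arithmetic. In particular, it is
decidable in doubly exponential space.
\end{theorem}
\begin{proof}
Replace each predicate by its formula from Theorem~\ref{main}. This takes
polynomial time. The additive theory of reals and integers is decidable in
alternating doubly exponential time with polynomially many alternations
\cite{B80,BJW05}, and Presburger arithmetic is complete for that class
\cite{B80}. The converse reduction is immediate.
\qed
\end{proof}

Substituting formulas of exponential length into the same decision procedure
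would cost one more exponential. As an instance of Theorem~\ref{verif}, one can
check that for all $v$ there is a $v'$ such that $(s,v,\varepsilon)$ reaches
some $(s',v',w')$ in which $v_1'-2v_2$ exceeds the length of $w'$.

\section{Conclusions, Discussions and Future Work}\label{concl}

We have shown that the binary reachability of a PTA has a description no longer
than the automaton, up to a constant factor, and we have determined how its
length trades against quantifier alternation. The upper bound needs from the
model only an existential definition computable in exponential time. We close
by applying it to a timed stack.

A \emph{timed pushdown automaton} (TPDA) in the sense of \cite{CL21} has
control clocks $x_1,\dots,x_k$, and each stack frame carries $h$ clocks of its
own. All clocks advance at the same rate. An edge lets an arbitrary amount of
time pass, tests a constraint on the control clocks, resets control clocks,
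pushes, or pops. A push chooses nonnegative values for the clocks of the new
frame, subject to a constraint on these and the control clocks. A pop tests a
constraint on the clocks of the top frame and the control clocks. Constraints
are Boolean combinations of
\begin{itemize}
\item comparisons of $x$, $x-x'$, $\lfloor x\rfloor$ or
$\lfloor x\rfloor-\lfloor x'\rfloor$ with integers;
\item congruences of $\lfloor x\rfloor$ or $\lfloor x\rfloor-\lfloor x'\rfloor$
to integers;
\item the conditions $\{x\}=0$ and $\{x\}\le\{x'\}$.
\end{itemize}
The \emph{reachability relation} of \cite{CL21} concerns runs between empty
stacks. It relates the initial state and clock values, the number of uses of
each edge, and the final state and clock values.

\begin{theorem}\label{timedstack}
A formula defining the reachability relation of a TPDA can be computed in
polynomial time.
\end{theorem}
\begin{proof}
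Let $n$ be the size of the TPDA, and let $Q\le2^n$ be the product of its
moduli. The \emph{$K$-profile} of a tuple of integers consists of their
residues modulo $Q$ and their pairwise differences, truncated to $[-K,K]$. Use
timestamps as before, also for the stack clocks. We have
$\lfloor x_i\rfloor=u_0-u_i-\epsilon_i$ and $\{x_i\}=f_0-f_i+\epsilon_i$, where
$\epsilon_i$ is 1 if $f_0<f_i$ and 0 otherwise. So the truth of a constraint
depends only on the order type of the fractional parts and the $K_0$-profile of
the integral parts, where $K_0=2^n+2$.

\emph{Extending profiles.} Suppose that $u$ and $u'$ have the same
$(2K+Q)$-profile. We claim that for every integer $e$ there is an $e'$ such
that $(u,e)$ and $(u',e')$ have the same $K$-profile. If $e$ is at distance
less than $K$ from an entry $u_i$, take $e'=u_i'+e-u_i$. Otherwise, if $e$ lies
beyond all entries, or in a gap between consecutive entries that is shorter
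than $2K+Q$, copy its offset from an adjacent entry in the same way. In the
remaining case the corresponding gap of $u'$ has length at least $2K+Q$. It
then contains an integer congruent to $e$ modulo $Q$ at distance at least $K$
from both ends. This proves the claim.

\emph{Eliminating the stack clocks.} The clocks of a frame are inspected only
at its push and its pop. Say that a push edge at timestamps $t$ \emph{matches}
a pop edge at timestamps $t'$ if they use the same symbol and some $h$
timestamps, all at most $t_0$, satisfy both constraints. Put $K=2^h(K_0+Q)$.
Apply the claim $h$ times, and extend the fractional parts by an increasing
bijection. It follows that matching depends only on the two edges, the
$K$-profile of $(u,u')$, and $\tp(f,f')$.

\emph{The order machine.} We modify the machine of Section~\ref{order}. In
place of the summary it keeps the $K$-profile of $(u^b,u)$. Here $u^b$ is the
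value of $u$ when the current top frame was pushed, or its initial value if the
stack is empty. Ticks and resets update this profile deterministically, because
$u_0$ is the largest entry. A push saves the edge and the current profile in
the frame, and continues with the profile of $(u,u)$. A pop checks matching,
using the current profile and the register copy in the frame.

After a pop, the machine must compute the profile of $(u^a,u)$ from the saved
profile of $(u^a,u^b)$ and the current profile of $(u^b,u)$. Only the
differences $u_j-u^a_i$ are missing. If $u_j=u^b_j$, they are in the saved
profile. Otherwise $u_j\ge u^b_0\ge u^a_i$, and
\[
u_j-u^a_i=(u_j-u^b_0)+(u^b_0-u^a_i)
\]
is a sum of two nonnegative terms. Its truncation is determined by their
truncations.

Further output coordinates count the edges. An edge that lets time pass is
simulated by a sequence of elementary delays. The proof of
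Lemma~\ref{simulation} now applies to balanced runs, with profiles in place of
summaries.

Profiles have polynomially many bits. Each question that arises in constructing
the moves is an existential sentence of polynomial length. So the machine, and
by Lemma~\ref{balanced} an existential definition of the relation, can be
computed in time $2^{n^{O(1)}}$. Apply Lemma~\ref{compression} with
$a=m=n^{O(1)}$.
\qed
\end{proof}

Some quantitative questions remain. The constants in the exponents of
Theorems~\ref{main} and~\ref{lower} do not match. We also do not know whether
the polynomial bounds of Theorems~\ref{ta} and~\ref{timedstack} can be made
linear.

\end{document}
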